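\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\al{\alpha}
\def\ep{\epsilon}
\def\la{\lambda}
\def\om{\omega}
\def\de{\delta}
\def\De{\Delta}
\def\ga{\gamma}
\def\Ga{\Gamma}

\begin{document}

\title[A Short Proof of Stability]{A Short Proof of the Stability of Generalized Traveling Waves in Time Heterogeneous Media of Ignition Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W. Shen and Z. Shen proved that generalized traveling waves in time heterogeneous ignition media attract wave-like initial data at an exponential rate. We give a short proof of this theorem under the same hypotheses. The wave is located by its mass, which automatically increases with positive speed. The solution is enclosed between two perturbed translates of the wave, and a single number, the width of the enclosure, is shown to contract in every unit of time. The resulting estimate is uniform in the initial time, and the uniqueness, monotonicity and recurrence of the waves follow from it quickly.
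\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

We are concerned with front propagation for
\begin{equation}\label{general-eqn}
u_t=u_{xx}+f(t,x,u),\quad (t,x)\in\R\times\R,
\end{equation}
when the reaction is of ignition type: it is switched off below a threshold $\theta\in(0,1)$, is positive between $\theta$ and $1$, and vanishes at $1$. For homogeneous media, convergence to traveling waves goes back to Kanel (see \cite{Ka62}). For space periodic media, pulsating fronts were constructed by Berestycki and Hamel (see \cite{BeHa02}). In general media one works with the following notion (see \cite{BeHa12}).

\begin{defn}\label{def-wave}
A \textit{generalized traveling wave} of \eqref{general-eqn} is a classical solution $v:\R\times\R\to(0,1)$ for which some function $\xi^v:\R\to\R$, an \textit{interface location function}, satisfies
\[
\lim_{x\to-\infty}\inf_{t\in\R}v(t,x+\xi^v(t))=1,\qquad \lim_{x\to\infty}\sup_{t\in\R}v(t,x+\xi^v(t))=0.
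\]
\end{defn}

When $f=f(x,u)$, such waves exist by \cite{MeRoSi10,NoRy09}. They are unique and exponentially stable by the work of Mellet, Nolen, Roquejoffre and Ryzhik \cite{MNRR09}; see \cite{Zl13} for cylinders. Our subject is the time heterogeneous equation
\begin{equation}\label{main-eqn}
u_t=u_{xx}+f(t,u),\quad (t,x)\in\R\times\R,
\end{equation}
under the hypotheses of W. Shen and Z. Shen \cite{SS-stab}.
\begin{itemize}
\item[\rm(H1)] {\it For some $\theta\in(0,1)$, each $f(t,\cdot)$ is zero on $(-\infty,\theta]\cup\{1\}$, positive on $(\theta,1)$, negative on $(1,\infty)$, and $C^1$ on $[\theta,\infty)$. Moreover, $f$ is locally uniformly H\"older in $t$, and is locally Lipschitz in $u$ uniformly in $t\in\R$.}
\item[\rm(H2)] {\it On $\R\times[\theta,1]$ one has $f_{\inf}(u)\le f(t,u)\le f_{\sup}(u)$. Here $f_{\inf},f_{\sup}$ are Lipschitz, $C^1$ on $[\theta,\infty)$ and zero on $[0,\theta]\cup\{1\}$, with $0<f_{\inf}<f_{\sup}$ on $(\theta,1)$, $0<f_{\inf}'(\theta+)\le f_{\sup}'(\theta+)$ and $f_{\sup}'(1)\le f_{\inf}'(1)<0$.}
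\item[\rm(H3)] {\it $f_u\le-\beta$ on $\R\times[\theta_*,\infty)$ for some $\beta>0$ and $\theta_*\in(\theta,1)$.}
\end{itemize}

The wave whose stability is in question comes from an earlier paper of the same authors. Apart from textbook facts, the following statement is the only result we quote.

\begin{prop}[\cite{SS-exist}]\label{prop-existence}
Under {\rm(H1)} and {\rm(H2)}, there are a generalized traveling wave $u^f$ of \eqref{main-eqn} with $u^f_x<0$, a function $\xi^f\in C^1(\R)$ with bounded derivative, and constants $C,\mu>0$ such that $u^f(t,\xi^f(t))=\theta$ and
\[
\big|u^f(t,x)-\one_{\{x<\xi^f(t)\}}\big|\le Ce^{-\mu|x-\xi^f(t)|},\quad (t,x)\in\R\times\R.
\]
\end{prop}

Let $C^b_{\rm unif}(\R,\R)$ be the space of bounded uniformly continuous functions. For $u_0$ in this space, $u(t,x;t_0,u_0)$ denotes the solution of \eqref{main-eqn} equal to $u_0$ at time $t_0$. Our goal is a simple proof of the main theorem of \cite{SS-stab}.

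\begin{thm}\label{thm-stability}
Assume {\rm(H1)}--{\rm(H3)}. To each $\al_0>0$ there corresponds $r=r(\al_0)>0$ with the following property. Let $t_0\in\R$, and let $u_0\in C^b_{\rm unif}(\R,\R)$ satisfy
\[
0\le u_0\le1,\quad u_0(-\infty)=1,\quad \sup_{x\in\R}e^{\al_0(x-\xi^f(t_0))}|u_0(x)-u^f(t_0,x)|<\infty.
\]
Then, for some $\zeta_*\in\R$ and $C=C(u_0)>0$,
\[
\sup_{x\in\R}|u(t,x;t_0,u_0)-u^f(t,x-\zeta_*)|\le Ce^{-r(t-t_0)},\quad t\ge t_0.
\]
\end{thm}

The proof in \cite{SS-stab} has two long parts. Since $\xi^f$ need not be monotone, an increasing substitute is first built by a hitting time construction, which rests on stability theorems for homogeneous bistable and ignition waves. Then the squeezing argument of \cite{MNRR09} is carried out. Each of its rounds involves several waiting times, the Harnack inequality near the interface, and two boundary value problems on moving half-lines. The later paper \cite{SS-nonlocal} on nonlocal equations also proceeds by a modified interface and squeezing. Zlato\v{s} \cite{Zl17} proves convergence for more general reactions, but without a rate.

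We replace the first part by a formula. The mass $X(t)=\int_\R(u^f(t,x)-\one_{\{x<0\}})\,dx$ stays close to $\xi^f(t)$, and $\dot X=\int_\R f(t,u^f)\,dx$ is uniformly positive.

We replace the second part by one inequality. Enclose the solution between two translates of the wave, at distance $h$, up to a weighted error of size $q$. Two operations are available.
\begin{itemize}
\item As time passes, $q$ decreases. Each unit lost by $q$ adds two units to $h$.
\item After one unit of time, a multiple of $h$ can be exchanged for error. Each unit added to $q$ removes four units from $h$.
\end{itemize}
Both operations reduce $h+3q$, so this number contracts in every unit of time. No relation between $h$ and $q$ has to be maintained. Hence there are no waiting times, and no Harnack inequality or half-line problem enters the proof of Theorem \ref{thm-stability}.

Several ingredients are borrowed. The sub- and supersolutions are of the type introduced by Fife and McLeod \cite{FiMc77}, with a decaying weight as in \cite{MNRR09,SS-stab}. The closest precursor of our contraction step is Chen's squeezing lemma for bistable equations \cite{Ch97} (see also \cite{Sh99}). From it we take the use of an integral lower bound and the observation that one of the two barriers has room to move. In Chen's scheme each gain is followed by a long wait, to make the error small compared with the gap. Merging the two effects into one contracting quantity is modeled on the proof of Harris' theorem by Hairer and Mattingly \cite{HaMa11}. The derivative $\dot X$ is the bulk burning rate of Constantin, Kiselev, Oberman and Ryzhik \cite{CKOR00}.

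Our estimate is uniform in the initial time (see Theorem \ref{thm-uniform}). This lets us recover the remaining theorems of \cite{SS-stab} without their sliding arguments. A similar passage from uniform stability to uniqueness is made for nonlocal bistable equations in \cite{SS-bistable}.

\begin{thm}\label{thm-uniqueness}
Assume {\rm(H1)}--{\rm(H3)}. Every generalized traveling wave $v$ of \eqref{main-eqn} is a space translate of $u^f$. In particular, $v_x<0$. Moreover, there is $\hat\xi\in C^2(\R)$ such that $\hat\xi-\xi^v$, $\hat\xi'$ and $\hat\xi''$ are bounded, $\inf\hat\xi'>0$, and $v(t,x+\hat\xi(t))\le\theta e^{-\mu x}$ for $x\ge0$, $t\in\R$.
\end{thm}

For the last result, write $f\cdot\tau=f(\cdot+\tau,\cdot)$, and let $H(f)$ be the closure of $\{f\cdot\tau\}_{\tau\in\R}$ under locally uniform convergence. Normalize $\xi^f(0)=0$, and add the hypothesis
\begin{itemize}
\item[\rm(H4)] {\it $f$ and $f_u$ are H\"older continuous in $t$, uniformly on $\R\times\R$.}
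\end{itemize}

\begin{thm}\label{thm-recurrence}
Assume {\rm(H1)}--{\rm(H4)}. For each $g\in H(f)$, the equation $u_t=u_{xx}+g(t,u)$ has exactly one generalized traveling wave $u^g$ with $u^g(0,0)=\theta$. Define $\xi^g$ by $u^g(t,\xi^g(t))=\theta$, and put $\psi^g(t,x)=u^g(t,x+\xi^g(t))$. Then
\begin{equation}\label{eq-recurrence}
\psi^g(t,\cdot)=\psi^{g\cdot t}(0,\cdot),\qquad
\dot\xi^g(t)=-\frac{\psi^g_{xx}(t,0)+g(t,\theta)}{\psi^g_x(t,0)},
\end{equation}
and $g\mapsto\psi^g(0,\cdot)$ is continuous from $H(f)$ to $C^b_{\rm unif}(\R,\R)$. If $f$ is almost periodic in $t$, uniformly for $u$ in bounded sets, then $\psi^f$ and $\dot\xi^f$ are almost periodic in $t$, their frequency modules lie in that of $f$, and $\lim_{t\to\infty}\xi^f(t)/t$ exists.
\end{thm}

Sections \ref{sec-interface}--\ref{sec-stability} contain the whole proof of Theorem \ref{thm-stability}. They treat, in turn, the mass, the barriers and the contraction. Theorems \ref{thm-uniqueness} and \ref{thm-recurrence} are deduced in Sections \ref{sec-uniqueness} and \ref{sec-recurrence}.

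\section{The Mass as Interface Location}\label{sec-interface}

In this section we collect the properties of the wave that will be needed. From now on we write $U=u^f$ and $\xi=\xi^f$, and \textit{solution} means a solution of \eqref{main-eqn} with values in $[0,1]$. Of the hypotheses on $f$ we retain only that, for some $L$ and all $t$,
\begin{equation}\label{eq-f}
\begin{cases}
f(t,\cdot)\text{ is $L$-Lipschitz on $[-1,2]$ and zero on $[-1,\theta]\cup\{1\}$},\\
f(t,\cdot)\ge f_{\inf}\text{ on }[0,1],\\
u\mapsto f(t,u)+\beta u\text{ is nonincreasing on }[\theta_*,2].
\end{cases}
\end{equation}

We use the maximum principle in the following form. Suppose that $w$ is bounded, $w_t-w_{xx}\ge-L|w|$ for $t>s$, and $w(s,\cdot)\ge0$. Then $w\ge0$, so $e^{Lt}w$ is a supersolution of the heat equation. The heat kernel formula therefore gives
\begin{equation}\label{eq-heat}
w(s+1,x)\ge k(\rho)\int_I w(s,x')\,dx',\qquad k(\rho)=\frac{e^{-L-\rho^2/4}}{\sqrt{4\pi}},
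\end{equation}
for every interval $I\subset[x-\rho,x+\rho]$.

Define
\[
X(t)=\int_\R\big(U(t,x)-\one_{\{x<0\}}\big)\,dx,\qquad y=x-X(t).
\]
The letter $y$ keeps this meaning throughout.

\begin{prop}\label{prop-interface}
The function $X$ is $C^1$ and $X-\xi$ is bounded. There are $C_0,C_1,c>0$ such that
\begin{itemize}
\item[\rm(i)] $|U-\one_{\{y<0\}}|+|U_x|\le C_0e^{-\mu|y|}$;
\item[\rm(ii)] $c\le\dot X\le C_1$;
\item[\rm(iii)] $m(\rho):=\inf\{-U_x(t,x):t\in\R,\ |y|\le\rho\}>0$ for every $\rho>0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By Proposition \ref{prop-existence}, $X(t)-\xi(t)=\int_\R(U-\one_{\{x<\xi(t)\}})\,dx$ is bounded, and the estimate on $U$ follows. Both $w=U$ and $w=1-U$ satisfy $|w_t-w_{xx}|\le L|w|$. By the interior gradient estimate (see e.g. \cite{Li96}), $|w_x(t,x)|$ is at most a fixed multiple of the supremum of $|w|$ on $[t-1,t]\times[x-1,x+1]$. Since $\xi$ is Lipschitz, the estimate on $U_x$ follows as well.

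(ii) By (i), we may integrate \eqref{main-eqn} in $x$ to get $\dot X=\int_\R f(t,U)\,dx$. This is continuous and bounded, because $0\le f(t,U)\le LC_0e^{-\mu|y|}$. As $|U_x|\le C_0$,
\[
\dot X\ge\frac1{C_0}\int_\R f_{\inf}(U)|U_x|\,dx=\frac1{C_0}\int_0^1f_{\inf}(u)\,du=:c>0.
\]

(iii) By (i), we can fix $R>0$ such that
\begin{equation}\label{eq-R}
U\ge\frac{1+\theta_*}2\ \text{ for }y\le-R,\qquad U\le\frac\theta2\ \text{ for }y\ge R.
\end{equation}
Thus $U(t-1,\cdot)$ drops by at least $\frac12$ across $I=X(t-1)+[-R,R]$. Apply \eqref{eq-heat} with $s=t-1$ to the difference $U(t,x)-U(t,x+h)$, divide by $h$, and let $h\downarrow0$. This gives $m(\rho)\ge\frac12k(\rho+R+C_1)$.
\end{proof}

\section{A priori Estimates}\label{sec-apriori}

In this section we introduce the barriers and the two operations on them. Fix $\al$ with $0<\al\le\al_*:=\min\{\frac18,\frac c2,\frac\mu2\}$, and set
\[
\om=\min\Big\{\frac\beta2,\frac{\al c}8\Big\},\qquad
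\de=\min\Big\{\frac\theta2,\frac{1-\theta_*}2,\frac{\om\,m(R)}{L+2\om}\Big\}.
\]
All constants below may depend on $\al$. The weight and the barriers are
\[
\Ga(t,x)=\frac{\de}{1+e^{\al y}},\qquad V_q=U+q\Ga\quad(-1\le q\le1).
\]
With $\sigma=\Ga/\de\in(0,1)$, differentiation and $\dot X\ge c\ge2\al$ give
\begin{equation}\label{eq-Gamma}
|\Ga_x|\le\al\Ga,\qquad
\Ga_t-\Ga_{xx}=\al(1-\sigma)\big(\dot X-\al(1-2\sigma)\big)\Ga\ge2\om\Ga\one_{\{y\ge0\}}.
\end{equation}

Since $\al<\mu$, there is $A_0>0$ such that $|U-\one_{\{y<0\}}|\le\Ga$ for $|y|\ge A_0$. Also $\Ga\ge\de e^{-\al y}/(1+e^{\al A_0})$ for $y\ge-A_0$. Hence, for a large $A\ge A_0$ and $\ep=\de/(1+e^{\al A})$,
\begin{equation}\label{eq-shape}
V_{-1}\le(1-\ep)\one_{\{y\le A\}},\qquad V_1\ge\min\{1,e^{-\al(y+A)}\}.
\end{equation}

The first operation lets the error decay while the barriers drift apart.

\begin{lem}\label{lem-barrier}
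Let $u$ be a solution for $t\ge s$, let $\zeta^\pm\in\R$ and $q\in[0,1]$, and put
\[
q(t)=qe^{-\om(t-s)},\qquad\zeta^\pm(t)=\zeta^\pm\pm(q-q(t)),
\]
\[
w^\pm(t,x)=\pm\big[V_{\pm q(t)}(t,x-\zeta^\pm(t))-u(t,x)\big].
\]
For either sign, if $w^\pm(s,\cdot)\ge0$, then $w^\pm\ge0$ for all $t\ge s$ and $w^\pm$ satisfies \eqref{eq-heat}.
\end{lem}

\begin{proof}
For $0<|p|\le1$ we claim that
\begin{equation}\label{eq-residual}
Q_p:=\Ga_t-\Ga_{xx}-\frac{f(t,V_p)-f(t,U)}{p}\ge2\om\Ga+\om U_x.
\end{equation}
We use \eqref{eq-f}, \eqref{eq-R}, \eqref{eq-Gamma} and $U_x<0$. If $y\ge R$, then $U,V_p\le\theta$ and the quotient is zero. If $y\le-R$, then $U,V_p\ge\theta_*$ and the quotient is at most $-\beta\Ga\le-2\om\Ga$. If $|y|\le R$, then
\[
Q_p\ge-L\Ga\ge2\om\Ga-(L+2\om)\de\ge2\om\Ga-\om\,m(R).
\]
So \eqref{eq-residual} holds in all cases.

Let $u^\pm(t,x)=V_{\pm q(t)}(t,x-\zeta^\pm(t))$. If $q=0$, these are solutions. Otherwise, evaluating the right-hand sides at $(t,x-\zeta^\pm(t))$, we have
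\begin{align*}
\pm\big[u^\pm_t-u^\pm_{xx}-f(t,u^\pm)\big]
&=q(t)\big[Q_{\pm q(t)}-\om\Ga-\om U_x\mp\om q(t)\Ga_x\big]\\
&\ge\om q(t)\big(\Ga-|\Ga_x|\big)\ge0.
\end{align*}
Therefore $w^\pm_t-w^\pm_{xx}\ge-L|w^\pm|$, and the maximum principle applies.
\end{proof}

The second operation moves a barrier inward and enlarges its error. The point is that this has a cost only on a bounded interval.

\begin{lem}\label{lem-exchange}
There is $B>0$ such that, whenever $q,\eta\ge0$ and $q+\eta\le1$,
\[
\pm\big[V_{\pm(q+\eta)}(t,x\pm4\eta)-V_{\pm q}(t,x)\big]\ge-B\eta\,\one_{\{|y|\le B\}}.
\]
\end{lem}

\begin{proof}
The left-hand side is zero at $\eta=0$. Since $\al\le\frac18$, its derivative in $\eta$ is
\[
\Ga+4U_x\pm4(q+\eta)\Ga_x\ge\tfrac12\Ga-4|U_x|,
\]
evaluated at $(t,x\pm4\eta)$, which is within distance $4$ of $(t,x)$. Now $\Ga\ge\frac\de2e^{-\al|y|}$, $|U_x|\le C_0e^{-\mu|y|}$ and $\al<\mu$. So the derivative is bounded below, and it is nonnegative for large $|y|$, uniformly in $t$, $q$ and $\eta$. Integrate in $\eta$.
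\end{proof}

\section{Stability of Generalized Traveling Waves}\label{sec-stability}

In this section we prove Theorem \ref{thm-stability}. A triple $(\zeta^-,\zeta^+,q)$ with $\zeta^-\le\zeta^+$ and $0\le q\le1$ is called a \textit{trap} for a solution $u$ at time $s$ if
\[
V_{-q}(s,x-\zeta^-)\le u(s,x)\le V_q(s,x-\zeta^+),\quad x\in\R.
\]
Its \textit{width} is $\De=\zeta^+-\zeta^-+3q$.

\begin{prop}\label{prop-contraction}
For every $D>0$ there is $\la(D)\in(0,1)$ with the following property. If a solution has a trap of width $\De\le D$ at time $s$, then at time $s+1$ it has a trap of width at most $\la(D)\De$. The first entries of the two traps differ by at most $\De$.
\end{prop}

We first show how this yields a uniform version of Theorem \ref{thm-stability}.

\begin{thm}\label{thm-uniform}
Let $0<\al\le\al_*$, and let $\ep$ be as in \eqref{eq-shape}. There are $r>0$ and, for each $\ell\ge0$, a constant $C(\ell)$ such that the following holds. If $t_0,x_0\in\R$ and $u$ is a solution for $t\ge t_0$ with
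\begin{equation}\label{eq-data}
(1-\ep)\one_{\{x\le x_0-\ell\}}\le u(t_0,x)\le\min\{1,e^{-\al(x-x_0)}\},\quad x\in\R,
\end{equation}
then, for some $\zeta_*\in\R$,
\[
\sup_{x\in\R}|u(t,x)-U(t,x-\zeta_*)|\le C(\ell)e^{-r(t-t_0)},\quad t\ge t_0.
\]
\end{thm}

\begin{proof}
By \eqref{eq-shape} and \eqref{eq-data}, the triple
\[
\big(x_0-X(t_0)-\ell-A,\ x_0-X(t_0)+A,\ 1\big)
\]
is a trap at time $t_0$, of width $D=\ell+2A+3$. Proposition \ref{prop-contraction} produces traps $(\zeta^-_n,\zeta^+_n,q_n)$ at the times $t_0+n$. Their widths $\De_n$ shrink by the factor $\la(D)$ until they are at most $1$, and by the factor $e^{-r}:=\la(1)$ from then on. Hence $\De_n\le C'e^{-rn}$, where $C'$ depends on $\ell$ but $r$ does not. Since $|\zeta^-_{n+1}-\zeta^-_n|\le\De_n$, the $\zeta^-_n$ converge to some $\zeta_*$, and $|\zeta^-_n-\zeta_*|\le\sum_{j\ge n}\De_j$.

For $t\ge t_0+n$, Lemma \ref{lem-barrier} gives
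\[
U(t,x-\zeta^-_n+q_n)-q_n\le u(t,x)\le U(t,x-\zeta^+_n-q_n)+q_n.
\]
As $|U_x|\le C_0$, it follows that
\[
|u(t,x)-U(t,x-\zeta_*)|\le(1+C_0)\De_n+C_0\sum_{j\ge n}\De_j.
\]
Take $n=\lfloor t-t_0\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stability}]
Let $\al=\min\{\al_0,\al_*\}$. By the assumption on $u_0$ and Proposition \ref{prop-existence}, $u_0(x)=O(e^{-\al x})$ as $x\to\infty$. So the upper bound in \eqref{eq-data} holds for some $x_0$. Since $u_0(-\infty)=1$, the lower bound then holds for some $\ell$. Theorem \ref{thm-uniform} applies, and its rate $r$ depends on the data only through $\al_0$.
\end{proof}

It remains to prove the contraction.

\begin{proof}[Proof of Proposition \ref{prop-contraction}]
Let $(\zeta^-,\zeta^+,q)$ be the trap, and put $h=\zeta^+-\zeta^-$ and $\ga=e^{-\om}$. Let $w^\pm\ge0$ and $\zeta^\pm(t)$ be as in Lemma \ref{lem-barrier}. On $I=X(s)+\zeta^-+[0,1]$ we have
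\[
w^+(s,x)+w^-(s,x)\ge U(s,x-\zeta^+)-U(s,x-\zeta^-)\ge m(D+1)h.
\]
So $\int_Iw^\pm(s,x)\,dx\ge\frac12m(D+1)h$ for at least one sign. Fix such a sign, and set
\[
\kappa=\min\Big\{\frac{m(D+1)\,k(B+D+C_1+1)}{2B},\ \frac{1-\ga}{D},\ \frac14\Big\},\qquad\eta=\kappa h.
\]
If $|x-\zeta^\pm(s+1)-X(s+1)|\le B$, then every point of $I$ is within distance $B+D+C_1+1$ of $x$. Hence \eqref{eq-heat} gives $w^\pm(s+1,x)\ge B\eta$ for these $x$. This pays for the cost in Lemma \ref{lem-exchange}. Indeed, $q':=\ga q+\eta\le1$, and that lemma, used at the point $(s+1,x-\zeta^\pm(s+1))$, yields
\[
\pm\big[V_{\pm q'}(s+1,x-\zeta^\pm(s+1)\pm4\eta)-u(s+1,x)\big]\ge0,\quad x\in\R.
\]
Thus the shift $\zeta^\pm(s+1)$ can be moved inward by $4\eta$. We leave the opposite shift as it is at time $s+1$; raising its error from $\ga q$ to $q'$ only weakens its inequality. Since $4\eta\le h$, the two shifts remain ordered, and we have a trap at time $s+1$. Its width is
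\[
\big[h+2(1-\ga)q-4\eta\big]+3(\ga q+\eta)=\De-(1-\ga)q-\kappa h\le\la(D)\De,
\]
where $\la(D)=1-\min\{\kappa,\frac{1-\ga}3\}$. Its first entry has moved by at most $\max\{q,4\eta\}\le\De$.
\end{proof}

\section{Uniqueness and Properties of Generalized Traveling Waves}\label{sec-uniqueness}

In this section we show that an arbitrary wave satisfies \eqref{eq-data} at all times with the same $\ell$, and then send the initial time to $-\infty$. The auxiliary constant in Step 2 is used as in \cite{Zl13}.

\begin{proof}[Proof of Theorem \ref{thm-uniqueness}]
Take $\al=\al_*$ and put $d(t)=\xi^v(t)-X(t)$. Choose $\ell>0$ such that $v(t,x)\ge1-\ep$ for $x\le\xi^v(t)-\ell$ and $v(t,x)\le\theta$ for $x\ge\xi^v(t)+\ell$.

\textbf{Step 1.} Let $s\le t$ and $\zeta^-=d(s)-\ell-A$. By \eqref{eq-shape}, $v(s,x)\ge V_{-1}(s,x-\zeta^-)$. Lemma \ref{lem-barrier} then gives $v(t,x)\ge U(t,x-\zeta^-+1)-\de$. At $x=X(t)+\zeta^--1-R$ the right-hand side is at least $\theta_*>\theta$, so this point lies to the left of $\xi^v(t)+\ell$. Consequently,
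\begin{equation}\label{eq-lag}
d(s)+\ell\le d(t)+\ell_1\quad\text{for }s\le t,\qquad\ell_1:=3\ell+A+R+1.
\end{equation}

\textbf{Step 2.} Fix $t$, and for $s\le t$ put $z=x-X(s)-d(t)-\ell_1$. By \eqref{eq-lag}, $x-\xi^v(s)\ge z+\ell$. So on $\{s\le t,\ z\ge0\}$ the function $v(s,x)$ solves the heat equation, and it tends to $0$ as $z\to\infty$ uniformly in $s$. Given $\nu>0$, there is therefore $M$ with $v\le\nu+ME$ on this set, where $E=e^{-\al z}$. Since $E_s-E_{xx}=\al(\dot X-\al)E\ge\om E$, the maximum principle gives, for any $s_0<t$,
\[
v(s,x)\le\nu+\big(1+Me^{-\om(s-s_0)}\big)E,\quad s_0\le s\le t,\ z\ge0.
\]
Set $s=t$, let $s_0\to-\infty$, and then let $\nu\to0$. We obtain $v(t,x)\le e^{-\al(x-\xi^v(t)-\ell_1)}$, a bound which is trivial for $z<0$.

\textbf{Step 3.} Thus $v$ satisfies \eqref{eq-data} at every time $t_0$, with $x_0=\xi^v(t_0)+\ell_1$ and with $\ell+\ell_1$ in place of $\ell$. By Theorem \ref{thm-uniform} with $t_0=-n$, there are $\zeta_n\in\R$ such that
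\[
|v(t,x)-U(t,x-\zeta_n)|\le C(\ell+\ell_1)e^{-r(t+n)},\quad t\ge-n,\ x\in\R.
\]
Since $U(0,-\zeta_n)\to v(0,0)\in(0,1)$, the $\zeta_n$ converge to some $\zeta\in\R$. Hence $v(t,x)=U(t,x-\zeta)$.

Finally, $v(t,\xi(t)+\zeta)=\theta$, so $\xi^v-\xi$ is bounded by Definition \ref{def-wave}. Let $\chi$ be a smooth, compactly supported probability density. By Proposition \ref{prop-interface}, $\hat\xi=\chi*X+K$ has all the stated properties if the constant $K$ is large.
\end{proof}

\section{Recurrence of Generalized Traveling Waves}\label{sec-recurrence}

In this section we deduce recurrence from uniqueness by compactness, following the idea of \cite{SS-stab}.

\begin{proof}[Proof of Theorem \ref{thm-recurrence}]
Let $\mathcal K$ be the closure in $C_{\rm loc}\times C^{1,2}_{\rm loc}$ of the set of pairs
\[
\big(f\cdot\tau,\ U(\cdot+\tau,\cdot+\xi(\tau))\big),\quad\tau\in\R.
\]
By (H4), Schauder estimates and the Arzel\`a--Ascoli theorem, $\mathcal K$ is compact, and it projects onto $H(f)$.

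Let $(g,W)\in\mathcal K$. Then $g$ satisfies \eqref{eq-f}, $W$ solves the equation with reaction $g$, and $W(0,0)=\theta$. The exponential bound of Proposition \ref{prop-existence} holds for $W$ with the same constants, around a Lipschitz function obtained as a limit of $\xi(\cdot+\tau_n)-\xi(\tau_n)$. Also $W_x<0$, by Proposition \ref{prop-interface}(iii). Sections \ref{sec-interface}--\ref{sec-uniqueness} used nothing more about $(f,U)$. So $W$ is the only generalized traveling wave for $g$ with value $\theta$ at the origin, and we call it $u^g$.

The projection $\mathcal K\to H(f)$ is thus a continuous bijection of compact metric spaces, and $g\mapsto u^g\in C^{1,2}_{\rm loc}$ is continuous. By the uniform exponential bound, $g\mapsto\psi^g(0,\cdot)=u^g(0,\cdot)$ is continuous in the supremum norm. Uniqueness gives $u^{g\cdot t}=u^g(\cdot+t,\cdot+\xi^g(t))$, whence the first identity in \eqref{eq-recurrence}. The second follows from the implicit function theorem applied to $u^g(t,\xi^g(t))=\theta$.

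It follows that $\psi^f(t,\cdot)$ and $\dot\xi^f(t)$ both have the form $\Phi(f\cdot t)$, with $\Phi$ uniformly continuous on $H(f)$. If $f$ is almost periodic, Bochner's criterion shows that such a function is almost periodic. Moreover, $f\cdot\tau_n\to f$ implies $\Phi(f\cdot(t+\tau_n))\to\Phi(f\cdot t)$, which is the standard criterion for the inclusion of frequency modules (see \cite{Fink}). Finally, $\xi^f(t)/t$ tends to the mean value of $\dot\xi^f$.
\end{proof}

\end{document}
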